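# Survival of predators for all time in metacommunities due to self-organized sinks

Claude

*Autonomous unpublished manuscript*

## Abstract

Ghosh et al. found numerically that dispersal can keep a top predator alive in a network of identical food chains, each of which loses it in isolation. Their evidence covers $10^5$ time units, three networks of twenty patches, and a carrying capacity $K=1$ just beyond a boundary crisis. For the same model and metabolic parameters, we prove survival for all time from open sets of initial conditions. At $K=1$, fast consumer dispersal achieves this on every connected network with at least twenty patches, for any positive predator dispersal rate. The result extends to every $K\ge 1/2$ on all sufficiently large connected networks. At $K=1$, predator dispersal alone also suffices on their three networks. For $K\ge36$ we prove the other half of the rescue effect: an isolated patch loses its predator from every positive initial condition off a single curve. The surviving states are stationary patterns of sources and sinks, so neither chaos nor long-range links are needed.

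## I. Introduction

Whether connections between habitats prevent extinction or spread it is a central question of spatial ecology. Migration replenishes declining populations, but it can also synchronize them so that they fail together [1]. Much attention has therefore gone to moderate dispersal and the long asynchronous transients it supports [2].

The three-level food chain [3,4] is a standard test case. Enrichment destroys its chaotic attractor in a boundary crisis, after which the top predator is observed to die out. Ghosh et al. [5] coupled twenty copies just beyond this crisis. Their predators survived a simulation of length $10^5$ at intermediate dispersal, while strong dispersal caused synchronized extinction on the denser networks. They attributed the rescue to trapping near a chaotic saddle, as seen earlier in oscillator networks [6].

A finite simulation cannot separate survival from a long transient, and the extinction in isolation is also a numerical finding. Global extinction has been proved in regimes without a coexistence equilibrium [7,8]. The regime used in [5] has such an equilibrium, and Cheng, You and Yang list its global dynamics as open (Table 1 of [8], case (II)(2)(b)(iv)).

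Stationary patterns offer another route to survival. Sinks are known to stabilize two-species interactions [9,10]. Identical predator–prey habitats can develop unequal states [11,12], and an immobile species permits stable discontinuous patterns [13]. We build on these ideas and on the bistability of grazed resources [14].

Here we prove that such patterns sustain the top predator in the model of [5] for infinite time, on general networks, over unbounded ranges of dispersal and enrichment. For strong enrichment we also prove that the predator is lost without dispersal. We know of no earlier proof of dispersal-induced survival in this model.

Section II introduces the model and Sec. III states the results. They are proved in Sec. IV and interpreted in Sec. V. Section VI discusses their scope. No simulations are used.

## II. Model and networks

### A. The food chain

We keep the parameters of [5]:
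$$x_c=0.4,\quad y_c=2.009,\quad x_p=0.08,\quad y_p=2.876,\quad R_0=0.16129,\quad C_0=0.5.$$
Put $b=x_cy_c$, $g=b-x_c$, $a=x_py_p$, $m=x_p$ and $\rho=a-m$. Define
$$h(R)=\frac{R}{R+R_0},\qquad u(C)=\frac{C}{C+C_0},\qquad n(R)=\frac{(1-R/K)(R+R_0)}{b},$$
and the growth rates $\gamma=bh-x_c$ and $r=au-m$. The resource, consumer and predator in patch $i$ obey
$$
\begin{aligned}
\dot R_i&=bh(R_i)\,[n(R_i)-C_i],\\
\dot C_i&=\gamma(R_i)C_i-au(C_i)P_i+\epsilon_c(LC)_i,\\
\dot P_i&=r(C_i)P_i+\epsilon_p(LP)_i,
\end{aligned}\tag{1}
$$
where $(Lx)_i=d_i^{-1}\sum_jA_{ij}(x_j-x_i)$. This is Eq. (1) of [5]. The nonnegative orthant is forward invariant.

The zeros of $\gamma$ and $r$ are $R_c=x_cR_0/g\approx0.15985$ and $C^*=mC_0/\rho\approx0.26652$. We have $u^*=u(C^*)=m/a$ and $r(C)=\rho(C-C^*)/(C+C_0)$.

For $K\ge1/2$ we have $n(0.18)>C^*$. The larger root $R^*$ of $n=C^*$ is therefore simple and exceeds $R_c$. An isolated patch has the coexistence equilibrium
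$$E^*=(R^*,C^*,P^*),\qquad P^*=\Pi(R^*),\qquad \Pi=\gamma\,(n+C_0)/a.$$
The crisis reported in [5] occurs at $K\approx0.99976$.

### B. Networks and weights

Networks are connected and undirected, with $N\ge2$ patches, adjacency matrix $A$ and degrees $d_i$. Patch $i$ has weight $\pi_i=d_i/\sum_jd_j$, and a set $S$ has weight $f(S)=\sum_{i\in S}\pi_i$. In the $\pi$-weighted inner product, $-L$ is symmetric and nonnegative, and its kernel consists of the constants.

The networks of [5] have $N=20$. The first, $G_1$, is complete. The others, $G_2$ and $G_3$, consist of a ring with four neighbors per patch plus shortcuts, with 80 and 42 links in total.

## III. Survival of the predator under dispersal

Call an open set $U$ containing a state $X$ a *$\delta$-trap at $X$* if all solutions starting in $U$ stay within $\delta$ of $X$ for all $t\ge0$ and converge exponentially to one equilibrium. If every $P_i$ is positive at $X$ and $\delta$ is small, the predator then survives in every patch for all time.

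At a point of the nullcline $C=n(R)$, set
$$\alpha=-bhn'=h\,\frac{2R+R_0-K}{K},\qquad \beta=bh\gamma' n.$$
We call a quadruple $(\alpha,\beta,\theta,B)$ *damped* if $B\ge0$ and
$$\alpha>\theta\ge0,\qquad(\alpha-\theta)(\beta-\alpha\theta)>\theta B.\tag{2}$$

Evaluate $\alpha,\beta>0$ at $R^*$, and put
$$s=fbh(R^*)-x_c,\qquad \theta=u^*s,\qquad B=m(1-u^*)s.\tag{3}$$
At $f_0=x_c/[bh(R^*)]<1$ we have $s=0$, so $(\alpha,f\beta,\theta,B)$ is damped. Let $I(K)=(f_0,f_1)$, with $f_1\le1$, be the largest interval on which it remains damped. It is nonempty by continuity, and $I(1)\supset[0.61,0.74]$ by Appendix B.

**Theorem 1 (consumer dispersal).** *Let $K\ge1/2$ and $f=f(S)\in I(K)$. Let $X^S$ be the state with $R_i=R^*$ on $S$, $R_i=0$ off $S$, and*
$$C_i=C^*,\qquad P_i=s\,(C^*+C_0)/a>0$$
*in every patch. For all $\delta,\eta>0$ there are a number $\epsilon_0$ and a set $U$ that is a $\delta$-trap at $X^S$ whenever $\epsilon_c\ge\epsilon_0$ and $\epsilon_p\ge\eta$.*

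*Such a set $S$ exists in every connected network with $N\ge1+1/(2|I(K)|^3)$. For $K=1$ it exists in every connected network with $N\ge20$, and can be chosen so that $P_i>0.017$.*

Taking $\eta=10^{-5}$ covers all predator dispersal rates examined in [5] and all larger ones. At $K=1$ the predator can thus be kept above their extinction threshold $10^{-3}$ forever. The next theorem concerns their principal regime, in which consumers hardly move.

**Theorem 2 (predator dispersal).** *Let $K=1$.*

*(a) If $0.78\le f(S)\le0.832$, there is a state $Y^S$ with all $P_i>0.8$ and with the following property. For each $\delta>0$ there are $\epsilon_0,\kappa>0$ and a set $U$ that is a $\delta$-trap at $Y^S$ whenever $\epsilon_p\ge\epsilon_0$ and $0\le\epsilon_c\le\kappa$. Each of $G_1,G_2,G_3$ contains such a set $S$.*

*(b) Suppose each patch of $S$ has a fraction $\phi>0$ of its neighbors outside $S$, and each other patch has a fraction $4\phi$ of its neighbors in $S$. If $4\phi\epsilon_p\ge0.35$, then for all sufficiently small $\epsilon_c\ge0$ there is an exponentially stable equilibrium with all $P_i>0.65$.*

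Part (b) applies to $G_1$ for $\epsilon_p\ge0.42$, by leaving four patches out of $S$. It also applies for $\epsilon_p\ge0.35$ to every four-neighbor ring whose length is a multiple of five, by leaving out every fifth patch.

**Theorem 3 (extinction without dispersal).** *Let $K\ge36$. For an isolated patch, $E^*$ is a saddle with a one-dimensional stable manifold. Every positive solution off this curve satisfies $P(t)\to0$.*

Completely synchronized solutions on any network obey the isolated equations, so Theorem 3 applies to them too.

**Corollary.** *For every $K\ge36$ and every sufficiently large connected network, the predator dies out from almost every initial condition without dispersal. With the dispersal rates of Theorem 1, it survives in every patch from an open set of initial conditions. For $K$ in a nonempty open interval, this already happens for two patches and for $G_1$.*

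## IV. Stability analysis

### 1. Linear stability of the patterned states

We use two lemmas. Write $p(\lambda)=(\lambda+\alpha)(\lambda-\theta)+\beta$.

**Lemma 1.** *Let $(\alpha,\beta,\theta,B)$ be damped, with $B>0$. For $\nu\ge0$ and $0<\tau\le1$, all roots of $p$ and of*
$$(\lambda+\nu)\,p(\lambda)+\tau B(\lambda+\alpha)\tag{4}$$
*have negative real part.*

*Proof.* We have $p=\lambda^2+\sigma\lambda+\Delta$, where $\sigma=\alpha-\theta$ and $\Delta=\beta-\alpha\theta$ are positive by (2). The cubic (4) has the positive coefficients
$$a_1=\sigma+\nu,\qquad a_2=\Delta+\nu\sigma+\tau B,\qquad a_3=\nu\Delta+\tau B\alpha.$$
Moreover,
$$a_1a_2-a_3=\sigma\Delta+\nu\sigma(\sigma+\nu)+\tau B(\nu-\theta)\ge\sigma\Delta-\theta B>0.$$
The Routh–Hurwitz criterion applies. ∎

The second lemma is a uniform version of the usual fast-dispersal reduction. It is proved in Appendix A.

**Lemma 2.** *Let $F$ be a $C^1$ vector field near $x_0$, and let $Q$ be the orthogonal projection onto a subspace $V$ containing $x_0$. Suppose $QF(x_0)=0$ and all eigenvalues of $J=Q\,DF(x_0)|_V$ have negative real part. For every $\delta>0$ there are $E,\kappa>0$ and a set $U$ that is a $\delta$-trap at $x_0$ for every system*
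$$\dot x=\tilde F(x)-Mx$$
*in which $\|\tilde F-F\|_{C^1}\le\kappa$ and $M$ is symmetric, zero on $V$, and at least $E$ on $V^\perp$.*

*Proof of Theorem 1, given $S$.* Fix $\epsilon_p>0$. Let $V$ be the states with uniform $C$, and let $M$ represent consumer dispersal. The projected system is
$$
\begin{aligned}
\dot R_i&=bh(R_i)[n(R_i)-C],\\
\dot C&=C\sum_i\pi_i\gamma(R_i)-au(C)\sum_i\pi_iP_i,\\
\dot P_i&=r(C)P_i+\epsilon_p(LP)_i.
\end{aligned}
$$
At $X^S$ we have $\sum_i\pi_i\gamma(R_i)=s$, so $X^S$ is an equilibrium of this system. Its Jacobian is block triangular, with four kinds of blocks.

- Each resource off $S$ has eigenvalue $1-bC^*/R_0<-0.32$.
- Resource differences within $S$ have eigenvalue $-\alpha$.
- Predator differences have the nonzero eigenvalues of $\epsilon_pL$.
- The mean resource on $S$, the consumer and the mean predator have the matrix
$$\begin{pmatrix}-\alpha&-bh(R^*)&0\\ f\gamma'(R^*)C^*&u^*s&-m\\0&(1-u^*)s&0\end{pmatrix}.$$

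The last block has characteristic polynomial (4) with $\nu=0$, $\tau=1$ and the quadruple $(\alpha,f\beta,\theta,B)$ of (3). It is stable by Lemma 1. Lemma 2 now gives a trap for all large $\epsilon_c$, uniformly for predator rates near $\epsilon_p$.

Apply Lemma 2 also with both $C$ and $P$ uniform on $V$, and with both dispersal terms in $M$. This only removes the third block, and gives a trap for all $\epsilon_c,\epsilon_p\ge E_1$, for some $E_1$. Cover $[\eta,E_1]$ by finitely many of the preceding neighborhoods of predator rates. Intersect the traps and take the largest threshold. ∎

*Proof of Theorem 2, given $S$.* For $R\in[0.53,0.64]$ put $C=n(R)$, $P=\Pi(R)$, $\theta=\gamma u$ and $B=a\gamma u(1-u)$. Appendix B shows that $(\alpha,\beta,\theta,B)$ is damped, that $P>0.8$, and that $u(C)$ takes every value in $[0.41791,0.447]$.

Set $\epsilon_c=0$ for now. Give each patch of $S$ the state $(R,C,P)$, and each other patch a state $(1,0,\tilde P)$. The resource and consumer equations are then at rest.

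Off $S$, the linearized resource and consumer equations are closed, with eigenvalues $-1$ and $\gamma(1)-a\tilde P/C_0$. Both are negative if $\tilde P>0.635$. For all remaining eigenvalues $\lambda$, the resource and consumer perturbations vanish off $S$. On $S$, eliminating the resource relates the consumer and predator perturbations $x_i$ and $y_i$ by
$$p(\lambda)\,x_i=-au\,(\lambda+\alpha)\,y_i.\tag{5}$$
The linearized predator equation on $S$ contains the term $au'(C)Px_i=\gamma(1-u)x_i$.

(a) Choose $R$ so that $u(C)=u^*/f$, and take $\tilde P=P$. Call this state $Y^S$. Let $V$ be the states with uniform $P$. The projected equation $\dot P=P\sum_i\pi_ir(C_i)$ is at rest at $Y^S$. Differences within $S$ give the roots of $p$. The mean mode gives (4) with $\nu=0$ and $\tau=f$. Lemmas 1 and 2 apply, with consumer dispersal included in $\tilde F-F$.

(b) Put $\zeta=4\phi\epsilon_p/(m+4\phi\epsilon_p)$, so that $0.813<\zeta<1$. The predator equations are at rest exactly when
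$$\tilde P=\zeta P,\qquad r(C)=\phi\epsilon_p(1-\zeta)=m\zeta/4.$$
The second condition is $u(C)=u^*(1+\zeta/4)$, which lies in the available range. The first gives $\tilde P>0.65$.

The symmetric operator $H=-\epsilon_pL-\operatorname{diag}r(C_i)$ annihilates the positive vector of equilibrium predator densities. By the Perron–Frobenius theorem, $H\ge0$ and this vector spans its kernel.

Suppose an eigenvalue has $\operatorname{Re}\lambda\ge0$. Then $p(\lambda)\ne0$, so $y\ne0$, and (5) gives
$$(\lambda+H)y+\frac{B(\lambda+\alpha)}{p(\lambda)}\,\mathbf 1_Sy=0.$$
Taking the inner product with $y$ shows that $\lambda$ is a root of (4), with
$$\nu=\frac{\langle y,Hy\rangle}{\|y\|^2},\qquad \tau=\frac{\|\mathbf 1_Sy\|^2}{\|y\|^2}.$$
Lemma 1 excludes $\tau>0$. If $\tau=0$, then $\lambda=\nu=0$, so $y$ is a multiple of the positive vector, which contradicts $\tau=0$.

The equilibrium is therefore exponentially stable, and it persists for small $\epsilon_c$. It remains nonnegative because it attracts the unperturbed equilibrium, which lies in the invariant orthant. ∎

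### 2. Global analysis of the synchronized state

We prove Theorem 3. Throughout, $K\ge36$ and we follow a positive solution of one patch. It is bounded, because
$$\frac{d}{dt}(R+C+P)=R(1-R/K)-x_cC-mP.$$

**Step 1: the resource and consumer persist.** We use the Butler–McGehee lemma [15]: if a compact $\omega$-limit set contains a hyperbolic equilibrium and is not that single point, then it contains another point of its stable manifold.

The saddles $O=(0,0,0)$ and $E_K=(K,0,0)$ have stable manifolds $\{R=0\}$ and $\{C=0,\ R>0\}$. No positive solution converges to either. If the $\omega$-limit set meets $\{RC=0\}$, it contains one of these saddles.

If it contains $E_K$, it contains another point with $C=0$ and $R>0$. The backward orbit of that point is bounded, so it has $P=0$ and $R<K$, and tends to $O$. Thus the limit set contains $O$ in either case. It then contains a nonzero point with $R=0$, whose backward orbit is unbounded. This is impossible.

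Hence $R$ and $C$ are bounded away from zero. It follows from (1) that eventually $R\le K$.

**Step 2: an absorbing set.** Let $C_c=n(R_c)\in(0.397,0.4)$. The other root of $n=C_c$ is $\hat R=K-R_0-R_c$. Define
$$Z(C)=C-C_c-C_c\ln\frac{C}{C_c},\qquad W(R)=\frac gb\Big(R-R_c-R_c\ln\frac R{R_c}\Big),$$
and $\Phi=Z+W+aP/\rho$. Functions of this form are classical [7,16]. Since $W'=\gamma/(bh)$,
$$\dot\Phi=\gamma(R)\,[n(R)-C_c]+(C_c-C^*)\frac{aP}{C+C_0}.$$
Both terms are nonnegative for $R\le\hat R$. Therefore $\Phi$ increases strictly while $\Phi<W(\hat R)$.

Suppose $\Phi$ stays below this level forever. Then its limit is positive and $\dot\Phi=0$ on the $\omega$-limit set. This forces $P=0$ and $R\in\{R_c,\hat R\}$. Invariance leaves only $(R_c,C_c,0)$, where $\Phi=0$, a contradiction.

Since $W(\hat R)>17.4$, the solution eventually stays in
$$\Omega=\{R\le K,\ \Phi\ge17.4\}.$$

**Step 3: a function that increases as the predator declines.** Put $\mu=\rho/(aP^*)$, which lies in $(0.485,0.49)$, and define
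$$\Lambda_0=\mu\Big(C-C^*\ln C+\frac{aP}\rho\Big)-\ln P+\int_1^R\frac{\mu\gamma(x)-r'(n(x))}{bh(x)}\,dx.$$
The expression in the first parentheses has derivative $\gamma\,(C-C^*)$. Writing $n=n(R)$, we obtain
$$\dot\Lambda_0=\mu\gamma\,(n-C^*)+r'(n)(C-n)-r(C)=D+\Gamma,\tag{6}$$
where
$$D=\mu\gamma\,(n-C^*)-r(n)=\frac{\mu a\,(n-C^*)(\Pi-P^*)}{n+C_0},$$
$$\Gamma=\frac{aC_0\,(C-n)^2}{(n+C_0)^2(C+C_0)}\ge0.$$
We need four estimates.

**(i)** *$D>0$ for $R\le0.05$, and for $0.6\le R\le K$ with $R\ne R^*$.*

In the first range, $n<C^*$ and $\Pi<0$. For the second, $n(0.6)>C^*$ and $a\Pi(0.6)>0.33>aP^*$. The function $n$ is concave. The function $\Pi$ is log-concave on $(R_c,K]$, being a product of positive concave functions. So both $n-C^*$ and $\Pi-P^*$ are positive before $R^*$ and negative after it.

**(ii)** *For $R\le4$, we have $\mu\gamma(n-C^*)\ge-0.014$ and $\dot\Lambda_0\ge0.008-au(C)$.*

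The product can be negative only for $0.05<R<R_c$, where $\gamma>-0.21$ and $n-C^*<0.134$. The second bound follows from (6), because $m=0.08$ and $nr'(n)\le a/4<0.058$.

**(iii)** *For $0.05\le R\le0.6$ and $C\ge3.5$, we have $\dot\Lambda_0>0$.*

Here $n<0.95$, so (ii) gives $D\ge-0.014-r(0.95)>-0.085$. For $C>n$, the term $\Gamma$ increases with $C$ and decreases with $n$. Hence $\Gamma>0.088$.

**(iv)** *For $4\le R\le12$, we have $n>4.6$ and $D\ge0.15\,(n-C^*)$.*

Here $n\ge n(4)>4.6$ and $\gamma>0.372$, so $\mu\gamma-\rho/(n+C_0)>0.15$.

It remains to handle $0.05<R<0.6$ with $C<3.5$. Let $\chi(R)$ equal $1$ for $R\le4$, equal $0$ for $R\ge12$, and be linear in between. Set
$$\Lambda=\Lambda_0+\Psi,\qquad\Psi=\tfrac15\chi(R)\max(3.5-C,0).$$
This function is locally Lipschitz, so derivatives along solutions are taken at almost every time.

We claim that $\dot\Lambda>0$ in $\Omega$ unless $(R,C)=(R^*,C^*)$. If $R\ge12$ or $C\ge3.5$, then $\Psi=0$ and the claim follows from (i) and (iii).

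If $4\le R\le12$ and $C<3.5$, then
$$\dot\Psi\ge-\tfrac{3.5}{5}\,g-\tfrac{3.5}{40}\,bn\ge-0.283-0.0704\,n.$$
By (iv), $\dot\Lambda\ge0.0796\,n-0.323>0$.

Finally, let $R\le4$ and $C<3.5$. Then
$$\dot\Psi=\tfrac15u(C)\,[aP-\gamma\,(C+C_0)].$$
If $R\le0.05$, this is positive, and (i) applies. If $C\le0.01$, then (ii) gives $\dot\Lambda\ge0.008-0.0046-0.0009>0$. In all other cases $Z(C)<2.24$, and the condition $\Phi\ge17.4$ gives
$$aP\ge\rho\,[15.16-W(R)].$$

- For $0.05\le R\le0.6$, we have $W<0.12$, so $aP>2.25$. Also $\gamma(C+C_0)<0.94$. Hence $\dot\Psi\ge0.26\,u(C)>au(C)$, and (ii) applies.
- For $0.6\le R\le4$, we have $W<1.68$, so $aP>2>4g$. Hence $\dot\Psi>0$, and (i) applies.

This proves the claim.

**Step 4: conclusion.** The function $\Lambda$ is eventually nondecreasing, and $\Lambda+\ln P$ is bounded by Step 1. If $\Lambda\to\infty$, then $P\to0$.

Otherwise $P$ is bounded away from zero, and $\Lambda$ is constant on the $\omega$-limit set. Every orbit in that set has $R\equiv R^*$ and $C\equiv C^*$, hence $P\equiv P^*$. The solution therefore converges to $E^*$.

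With (3) at $f=1$, the characteristic polynomial at $E^*$ is
$$\lambda^3+(\alpha-\theta)\lambda^2+(\beta-\alpha\theta+B)\lambda+\alpha B.$$
Here $\alpha>0.9$, $\theta>0.13$, $\beta<0.001$ and $B<0.022$, so the coefficient of $\lambda$ is negative. Since $\alpha B>0$, one root is negative and the other two have positive product. These two cannot both have nonpositive real part, for then all coefficients would be nonnegative. Both therefore have positive real part, and the stable manifold is a curve. ∎

*Proof of the Corollary.* The general statement combines Theorems 1 and 3. For the last statement, note that $f_0$ decreases continuously with $K$. It equals $1/2$ when $R^*=2R_0/(y_c-2)$, which occurs at $K\approx36.06$. The strict inequalities in (2) hold at $f=f_0$, so $1/2\in I(K)$ for slightly larger $K$. Two patches and $G_1$ both contain sets of weight $1/2$. ∎

### 3. Robustness to the network topology

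It remains to construct the sets $S$.

*General $K$.* Let $w=|I(K)|$. Passing to complements if necessary, we seek a set whose weight lies in an interval $(c,c+w)$ with $c\le(1-w)/2$.

Call a patch heavy if $\pi_i\ge w$ and light otherwise. There are $k\le1/w$ heavy patches. Counting the links that end at them, the total degrees of the two classes satisfy
$$d_{\rm heavy}\le d_{\rm light}+k(k-1).\tag{7}$$
Since $\sum_id_i\ge2(N-1)$, the light weight exceeds $\frac12-\frac1{4w^2(N-1)}$. This is at least $c$ when $N-1\ge1/(2w^3)$. Add light patches one at a time. The first total above $c$ lies in the required interval.

*$K=1$ and $N\ge20$.* We seek a complement of weight in $[0.26,0.39]$. Now call a patch heavy if $\pi_i>0.13$, so that $k\le7$. The same procedure succeeds unless the light weight is below $0.26$.

In that case $d_{\rm heavy}>2.8\,d_{\rm light}$ and $d_{\rm light}\ge20-k$, so (7) forces $k\ge6$. If $k=6$, the heavy weight exceeds $0.78$, and (7) gives $30>2.5\cdot14$. If $k=7$, it exceeds $0.91$, and (7) gives $42>9\cdot13$. Both are false. Appendix B gives the bound on $P_i$.

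*Theorem 2(a).* In $G_1$, take sixteen patches. In $G_3$, omit four patches of degree four, which gives $f=68/84$.

In $G_2$, the degrees are at least four and sum to 160. The seven smallest are thus at most nine, and their sum is at least 28. Omit patches in increasing order of degree until the omitted total reaches 27. This total is at most 35, so $0.781<f<0.832$. ∎

## V. The mechanism of survival

Predator saturation destabilizes coexistence at the rate $\theta$, while resource limitation supplies a damping $\beta/\alpha$. At $K=1$ these are about $0.092$ and $0.046$, so the uniform equilibrium is unstable. The two patterns reverse this balance in different ways.

In Theorem 1, immigrating consumers keep some patches overgrazed. This is possible because $C^*$ exceeds the density $R_0/b\approx0.2007$ at which the resource can recolonize. These patches lower the consumer's net growth rate $s$, and with it $\theta$. As $f$ decreases to $f_0$, the destabilizing term vanishes while the damping $f\beta/\alpha$ stays positive.

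In Theorem 2, immigrating predators exclude the consumer from some patches. The predator loses individuals there, so it needs more consumers in the remaining patches. Those patches move to a part of the resource nullcline where (2) holds.

In both cases the sinks are maintained by dispersal itself, although all patches have identical parameters.

## VI. Discussion

The theorems strengthen the survival result of [5] in four ways.

1. Survival lasts for all time and occurs on open sets of initial conditions. It also persists under small differences between patches, because Lemma 2 allows perturbations of the vector field.
2. At $K=1$, every connected network of twenty or more patches supports the predator for suitable dispersal rates. Rings need no shortcuts, and the complete network works as well.
3. The admissible dispersal rates have no upper bound. Strong dispersal therefore need not cause extinction, and asynchronous oscillations are not necessary to avoid it.
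4. Survival is possible arbitrarily far beyond the crisis. For $K\ge36$, both the loss of the predator in isolation and its rescue are proved. This also determines the predator's fate in part of the regime left open in [8].

The results have limits. We do not prove that the chaotic state seen in [5] at weak coupling lasts forever, and our explicit thresholds lie above the rates scanned there. The constants $\epsilon_0$ and $\kappa$ are not computed, nor is the bound on $\epsilon_c$ in Theorem 2(b). Survival is proved near the patterns, not from all initial conditions. For $1\le K<36$, extinction in isolation remains unproved. Finally, (2) forces the predator density in Theorem 1 to be $O(K^{-2})$. In the Corollary it is positive but below the numerical cutoff of [5], whereas at $K=1$ it is well above that cutoff.

## Appendix A: Proof of Lemma 2

Choose a positive definite $T$ on $V$ with $TJ+J^{\mathsf T}T=-2I$. Write $\xi=v+z$ with $v\in V$ and $z\in V^\perp$, and use the inner product with $(\xi,\xi)=\langle v,Tv\rangle+|z|^2$. For a constant $c$ independent of $M$, and for $E$ large,
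$$(\xi,[DF(x_0)-M]\xi)\le-|v|^2+c|v||z|+(c-E)|z|^2\le-\tfrac12|\xi|^2-\tfrac E2|z|^2.$$

Let $U$ be a small ball about $x_0$ in this inner product, and let $\kappa$ be small. The same bound then holds for $D\tilde F(x)-M$ throughout $\bar U$, with $\frac14|\xi|^2$ in place of $\frac12|\xi|^2$. The flow thus contracts distances exponentially in the convex set $\bar U$.

For $\xi=x-x_0$, the identities $Mx_0=0$ and $QF(x_0)=0$ give
$$
\begin{aligned}
\tfrac12\tfrac{d}{dt}(\xi,\xi)&\le-\tfrac14|\xi|^2-\tfrac E2|z|^2+|F(x_0)||z|+c\kappa|\xi|\\
&\le-\tfrac14|\xi|^2+\frac{|F(x_0)|^2}{2E}+c\kappa|\xi|.
\end{aligned}
$$
After increasing $E$ and decreasing $\kappa$, this is negative on $\partial U$. So $\bar U$ is forward invariant, and the contraction principle gives an equilibrium that attracts it exponentially. ∎

## Appendix B: Arithmetic

**The interval $I(1)$.** To the digits shown,
$$R^*=0.77003,\quad bh(R^*)=0.66443,\quad f_0=0.60202,\quad \alpha=0.57988,\quad \beta=0.02646.$$
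For $f_0\le f\le0.74$, we have $\theta<0.0319$ and $B<0.0048$. The affine function $f\beta-\alpha\theta$ decreases with $f$ and exceeds $0.001$ at $f=0.74$. Thus
$$(\alpha-\theta)(f\beta-\alpha\theta)>5\times10^{-4}>\theta B.$$
For $f\ge0.61$, we have $s>0.0052$, and hence $P_i>0.017$.

**The branch in Theorem 2.** Each column below is monotone on $[0.53,0.64]$.

| $R$ | $n$ | $u(n)$ | $\gamma$ | $\alpha$ | $\beta$ |
|---|---|---|---|---|---|
| 0.53 | 0.4043 | 0.44709 | 0.2161 | 0.1697 | 0.0676 |
| 0.57 | 0.3913 | 0.43903 | 0.2264 | 0.2348 | 0.0594 |
| 0.61 | 0.3743 | 0.42813 | 0.2356 | 0.3016 | 0.0518 |
| 0.64 | 0.3590 | 0.41790 | 0.2418 | 0.3525 | 0.0465 |

Endpoint bounds on each of the three subintervals give $\theta<0.104$, $B\le a\gamma/4<0.014$ and $\Pi>0.8$. They also show that $(\alpha-\theta)(\beta-\alpha\theta)$ exceeds $0.0022$, $0.0026$ and $0.0019$, respectively. Since $\theta B<0.0015$, condition (2) holds. The invasion threshold off $S$ is $\gamma(1)C_0/a\approx0.6345$.

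**The constants for $K\ge36$.** Since $n(K-1)>C^*$, we have $R^*>K-1$ and $0.3999<\gamma(R^*)<0.4036$. This gives the bounds on $\mu$, on $aP^*$, and on the coefficients in Step 4.

We also have $\hat R>35.678$, and
$$W(35.678)>17.4,\quad W(0.05)<0.04,\quad W(0.6)<0.12,\quad W(4)<1.68,$$
$$Z(0.01)<1.09,\qquad Z(3.5)<2.24.$$
Convexity of $W$ and $Z$ gives the bounds between these points.

## References

[1] D. J. D. Earn, S. A. Levin and P. Rohani, Science **290**, 1360 (2000).

[2] M. D. Holland and A. Hastings, Nature **456**, 792 (2008).

[3] A. Hastings and T. Powell, Ecology **72**, 896 (1991).

[4] K. McCann and P. Yodzis, Am. Nat. **144**, 873 (1994).

[5] S. Ghosh, A. Ray, E. S. Medeiros, D. Ghosh, S. K. Dana, T. Kapitaniak, C. Hens and U. Feudel, arXiv:2605.19456 (2026).

[6] E. S. Medeiros, R. O. Medrano-T, I. L. Caldas and U. Feudel, Phys. Rev. E **98**, 030201 (2018).

[7] C.-H. Chiu and S.-B. Hsu, J. Math. Biol. **37**, 372 (1998).

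[8] K. Cheng, H. You and T.-H. Yang, arXiv:2109.05420 (2021).

[9] R. D. Holt, Theor. Popul. Biol. **28**, 181 (1985).

[10] S. J. Schreiber, R. N. Lipcius, R. D. Seitz and W. C. Long, Oikos **113**, 67 (2006).

[11] M. Mimura and J. D. Murray, J. Theor. Biol. **75**, 249 (1978).

[12] V. A. A. Jansen, Theor. Popul. Biol. **59**, 119 (2001).

[13] S. Cygan, G. Karch, A. Marciniak-Czochra and K. Suzuki, arXiv:2111.01214 (2021); S. Cygan, A. Marciniak-Czochra and G. Karch, arXiv:2206.15161 (2022).

[14] I. Noy-Meir, J. Ecol. **63**, 459 (1975).

[15] H. I. Freedman and P. Waltman, Math. Biosci. **68**, 213 (1984).

[16] S.-B. Hsu, Math. Biosci. **39**, 1 (1978).
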